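\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,textwidth=450pt,textheight=673pt]{geometry}

\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Ts}{\mathscr{T}}
\newcommand{\Vs}{\mathscr{V}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\hfrak}{\mathfrak{h}}
\newcommand{\AQ}{\mathfrak{A}^{\tau}(Q)}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Rd}{\mathbf{R}}
\newcommand{\Ld}{\mathbf{L}}
\newcommand{\git}{/\!\!/}
\newcommand{\sm}{\mathbin{\#}}
\newcommand{\umod}{\textup{mod-}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

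\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\title[Noncommutative resolutions of ADE fibered threefolds revisited]
{Noncommutative resolutions of ADE fibered Calabi-Yau threefolds revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{16G20, 14A22, 14F08}
\keywords{Quiver algebras, small resolutions, tilting bundles, noncommutative resolutions}

\begin{abstract}
In this paper we give a short proof of the theorem of A.~Quintero V\'elez and
A.~Boer \cite{QB} that every small resolution of an ADE fibered Calabi-Yau
threefold is derived equivalent to the $N=1$ ADE quiver algebra. The equivalence
comes from an explicit vector bundle, obtained by extending one module across the
exceptional curves. The proof uses no stability conditions, flops or duality
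theorems, and the resolution need not be projective.
\end{abstract}

\maketitle

\section*{Introduction}

A resolution of a singularity can often be traded for a noncommutative algebra
with the same derived category. The model case is a Kleinian singularity
$\Cx^2/G$, whose minimal resolution was shown by M.~Kapranov and E.~Vasserot
\cite{KV} to be derived equivalent to $\Cx[x,y]\sm G$. T.~Bridgeland, A.~King and
M.~Reid \cite{BKR} obtained the three-dimensional analogue, and M.~Van den Bergh
\cite{VdBnccr,VdBflops} isolated the relevant properties of the algebra in his
notion of a noncommutative crepant resolution.

Our subject is the family of threefolds $X$ considered by F.~Cachazo, S.~Katz and
C.~Vafa \cite{CKV}, which are fibered over a line by deformations of $\Cx^2/G$.
Each comes with an algebra $\AQ$ defined by V.~Ginzburg \cite{Gin}. The main
result of A.~Quintero V\'elez and A.~Boer \cite[Theorem~3.10]{QB} is that
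$$
\Db(\Coh(Y))\cong\Db(\umod\AQ)
$$
for every small resolution $Y$ of $X$. The purpose of this paper is to prove this
directly on the given $Y$. Let $M$ be the module spanned by the paths that start
at the extending vertex. Restrict $M$ to the open set where $X$ and $Y$ agree, and
let $\Ps$ be the direct image of this restriction on $Y$. The equivalence follows
from two observations:
\begin{itemize}
\item this procedure turns every maximal Cohen-Macaulay module into a vector
bundle with no higher cohomology, by one exact sequence of local cohomology
(Lemma~\ref{lem:extend});
\item the sections of $\Ps$ over an affine open subset of $Y$ form a module of
flat dimension at most one, and this forces $\Ps$ to generate
(Lemma~\ref{lem:generate}).
\end{itemize}
Besides classical commutative and homological algebra, we use only the results of
W.~Crawley-Boevey and M.~Holland \cite{CBH} that relate $\AQ$ to the singular
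variety $X$. These are also the starting point of \cite{QB}. They involve neither
resolutions nor derived categories.

Several earlier works are close to ours. Passing from a reflexive module to a
bundle on a resolution goes back, for surfaces, to M.~Artin and J.-L.~Verdier
\cite{AV}. W.~Hara \cite{Hara} uses local cohomology to compare tilting bundles
over the common open subset of two resolutions. A.~Dan and Y.~Xiong
\cite[Theorem~3.3]{DX} prove, under a hypothesis on the exceptional locus, that a
sheaf constructed like $\Ps$ has no higher self-extensions \emph{provided} it is
locally free. Lemma~\ref{lem:extend} shows that on a threefold this proviso always
holds. Over a complete local compound Du Val singularity, R.~Tomonaga \cite{Tom}
classifies the tilting bundles on a minimal model and shows that they account for
all maximal modifying modules, so in that setting a bundle such as $\Ps$ is known
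to exist. The dimension count in Lemma~\ref{lem:generate} adapts an idea of
O.~Iyama and I.~Reiten \cite{IR} and of O.~Iyama and M.~Wemyss \cite{IW}: over an
algebra of global dimension three, a second syzygy has a resolution of length one.
What we believe to be new is the direct proof of local freeness and the proof of
generation by affine open subsets.

The paper is organized in three sections. Section~\ref{sec1} recalls the
motivation and the existing proofs. Section~\ref{sec2} introduces $X$ and $\AQ$
and establishes the ring-theoretic facts we need. Section~\ref{sec3} proves the
derived equivalence.

\section{Physical and mathematical background}\label{sec1}

Nothing in this section is used later. In \cite{CKV} the quiver and its relations
describe the gauge theory of D-branes placed on $X$. A point-like brane is a
representation of $\AQ$, and a resolution of $X$ appears as a moduli space of
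stable representations. The derived equivalence expresses the expectation that
all branes on the resolution can be described by the quiver.

The proof in \cite{QB} follows this picture, as do the related arguments of
I.~Gordon and S.~P.~Smith \cite{GS} and of B.~Szendr\H{o}i \cite{Sz}. It applies
Van den Bergh's version \cite[Theorem~6.3.1]{VdBnccr} of the theorem of
Bridgeland, King and Reid to a moduli space of stable modules. It then joins that
space to $Y$ by a chain of flops \cite[Theorem~6.38]{KM} and applies Bridgeland's
theorem \cite{Br} to each flop.

The shortest alternative we know of is assembled from results surveyed in
\cite{VdBicm}. Starting from an ample line bundle on $Y$, one builds a tilting
bundle by a universal extension and shows by duality that its endomorphism ring is
a noncommutative crepant resolution \cite{VdBflops}. One then appeals to the
theorem that any two such algebras in dimension three are derived equivalent
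\cite{IR,IW}. For resolutions pulled back from a simultaneous resolution, one can
also deform the tilting bundle of the resolved surface, following J.~Karmazyn
\cite{Kar}.

Each of these routes first proves an equivalence for an auxiliary variety or
algebra and then transports it, and each works with projective resolutions. The
first two also need the content of Proposition~\ref{prop:algebra} below. We keep
that proposition and replace everything after it by two lemmas.

\section{ADE fibered Calabi-Yau threefolds and their quiver algebras}\label{sec2}

The results of this section are known. We state what is taken from \cite{CBH} and
prove the rest.

\subsection{General setup}

Varieties are integral separated schemes of finite type over $\Cx$. A \emph{small
resolution} is a proper birational morphism from a smooth variety whose
exceptional locus has codimension at least two.

Let $G\subseteq\SL(2,\Cx)$ be a nontrivial finite subgroup. Denote its irreducible
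representations by $\rho_i$, $i\in I$, with $\rho_0$ trivial, and put
$\delta_i=\dim\rho_i$. Let $Q$ be the McKay graph of $G$ with any orientation, and
let $\overline{Q}$ be its double. The space
$\hfrak=\{\lambda\in\Cx^I\mid\sum_i\delta_i\lambda_i=0\}$ carries an action of the
Weyl group $\mathfrak{W}$, and we write $\Xs\to\hfrak/\mathfrak{W}$ for the
semi-universal deformation of $\Cx^2/G$.

Put $R=\Cx[u]$ and fix $\tau\in R^I$ with $\sum_i\delta_i\tau_i=0$, that is, a
polynomial map $\tau\colon\Cx\to\hfrak$. The associated \emph{ADE fibered
Calabi-Yau threefold} and \emph{$N=1$ ADE quiver algebra} are
$$
X=\Xs\times_{\hfrak/\mathfrak{W}}\Cx,\qquad
\AQ=R\overline{Q}\Big/\Big(\sum_{a\in Q}[a,a^*]-\sum_{i\in I}\tau_ie_i\Big),
$$
where the $e_i$ are the trivial paths. Drawing each $ue_i$ as a loop gives the
presentation of \cite{Gin,QB}. The variety $X$ is a hypersurface in $\Cx^4$, flat
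over $\Cx$ with normal fibers, so it is normal and Gorenstein. In \cite{QB} the
map $\tau$ is taken transverse to the root hyperplanes, which guarantees that a
small resolution exists. We shall not need this assumption.

\subsection{The algebra $\AQ$}

Choose idempotents $f_i\in\Cx G$ with $\Cx Gf_i\cong\rho_i$, and put
$f=\sum_if_i$. Then $e=f_0$ is the averaging idempotent. Regard $\tau$ as the
central element of $RG$ whose trace on $\rho_i$ is $\tau_i$, and let
$$
A^{\tau}=(R\langle x,y\rangle\sm G)/(xy-yx-\tau),\qquad S=R[x,y].
$$
Filter $A^{\tau}$ by giving $x,y$ degree one and $RG$ degree zero. Finally, let
$\mu=\sum_{a\in Q}[a,a^*]$ be the moment map for the action of
$\GL(\delta)=\prod_i\GL(\delta_i,\Cx)$ on representations of $\overline{Q}$ of
dimension vector $\delta$, and put $\Vs=\mu^{-1}(\hfrak)\times_{\hfrak}\Cx$. We
use the following results of Crawley-Boevey and Holland.
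\begin{enumerate}
\item[(a)] $\gr A^{\tau}=S\sm G$ \cite[Lemma~1.1]{CBH}. (It is enough to know this
for constant $\tau$: the monomials $x^ky^lg$ span $A^\tau$ over $R$, and their
independence can be tested at each value of $u$.)
\item[(b)] There is an isomorphism $\AQ\cong fA^{\tau}f$ taking $e_i$ to $f_i$
\cite[Theorem~3.4]{CBH}.
\item[(c)] The action on the one-dimensional space at the vertex $0$ gives an
isomorphism $e_0\AQ e_0\cong\Cx[\Vs]^{\GL(\delta)}$ \cite[Corollary~8.12]{CBH}.
Moreover $\mu^{-1}(\hfrak)\git\GL(\delta)$ is the family
$\Xs\times_{\hfrak/\mathfrak{W}}\hfrak$ over $\hfrak$ \cite[end of \S8]{CBH}.
\end{enumerate}
Using (b), write
$$
A=\AQ=fA^{\tau}f,\qquad M=Ae,\qquad C=eAe.
$$
Taking invariants of a linearly reductive group commutes with base change, so (c)
says that $C$ is commutative and $X=\Spec C$. Note that $C=eM$ is a direct summand
of the $C$-module $M$.

The next result is the counterpart of \cite[Proposition~3.2]{QB}. Its proof is the
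usual passage from graded to filtered rings; compare \cite[\S1]{CBH} and
\cite[Theorem~1.5]{EG}.

\begin{prop}\label{prop:algebra}
The $C$-module $M$ is finitely generated, and $A=\End_C(M)$. The algebra $A$ has
centre $C$, is a maximal Cohen-Macaulay $C$-module, and has global dimension at
most $3$.
\end{prop}

\begin{proof}
Give $A$, $M$ and $C$ the filtrations $F_\bullet$ induced from $A^{\tau}$. By (a),
$$
\gr A=f(S\sm G)f,\qquad \gr M=fS,\qquad \gr C=S^G.
$$
Since $G$ contains no pseudo-reflections, Auslander's theorem \cite{Aus} says that
$S\sm G\to\End_{S^G}(S)$ is bijective. Hence
\begin{equation}\label{eq:auslander}
\gr A=\End_{\gr C}(\gr M).
\end{equation}

Lifting homogeneous generators of $\gr M$, we find finitely many
$m_k\in F_{d_k}M$ with $F_nM=\sum_km_kF_{n-d_k}C$ for all $n$. So $M$ is finitely
generated, and for each nonzero $\phi\in\End_C(M)$ there is a least integer $d$
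with $\phi(F_nM)\subseteq F_{n+d}M$ for all $n$. Then $\phi$ induces a nonzero
endomorphism of $\gr M$ of degree $d$. By \eqref{eq:auslander}, $d\geq0$ and this
endomorphism is the symbol of some $a\in F_dA$. The difference $\phi-a$ is zero or
has smaller $d$, so by induction $\phi$ is multiplication by an element of $F_dA$.
This element is unique, because a nonzero symbol acts nontrivially on $\gr M$.
Thus $A=\End_C(M)$. Its centre consists of the $A$-linear endomorphisms of $Ae$,
and so equals $C$. The argument also shows that an element of $F_dC$ with symbol
$\bar c$ corresponds to a central element of $F_dA$ with symbol $\bar cf$.

Next choose $p,q\in C$ whose symbols $\bar p,\bar q$ form a homogeneous system of
parameters of $\Cx[x,y]^G$. The algebra $\Cx[x,y]\sm G$ is graded free of finite
rank over $\Cx[\bar p,\bar q]$, hence so is its summand $f(\Cx[x,y]\sm G)f$.
Therefore $\gr A$ has a finite homogeneous basis over $R[\bar p,\bar q]$. Any lift
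of it is a basis of $A$ over the polynomial subring $R[p,q]\subseteq C$, so $A$ is
maximal Cohen-Macaulay.

Finally, $f$ generates the unit ideal of $\Cx G$, so $\gr A$ is Morita equivalent
to $S\sm G$. The latter has global dimension $3$, and $\gldim A\leq\gldim\gr A$;
see \cite[7.5.6 and 7.6.18]{MR}.
\end{proof}

Being a summand of $A$, the module $M$ is maximal Cohen-Macaulay and hence
reflexive. So $\AQ$ is a noncommutative crepant resolution of $X$ in the sense of
\cite{VdBnccr}.

\section{Derived equivalence}\label{sec3}

Until Sect.~\ref{sec:application}, $X=\Spec C$ may be any normal affine threefold,
and $\pi\colon Y\to X$ is a small resolution.

\subsection{Extension across the exceptional curves}

By Zariski's main theorem the exceptional locus $E$ is the union of the fibers of
positive dimension. As $\dim E\leq1$, the set $\pi(E)$ is finite. We identify
$U=X\setminus\pi(E)$ with $Y\setminus E$ and write $j\colon U\to Y$ for the
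inclusion. Smallness gives
\begin{equation}\label{eq:small}
j_*\Os_U=\Os_Y,\qquad
H^k(Y,\Fs)=0\quad\text{for $k\geq2$ and $\Fs$ coherent.}
\end{equation}
The first statement holds because $Y$ is smooth and $E$ has codimension at least
two. The second holds because $X$ is affine and $\pi$ is proper with fibers of
dimension at most one \cite[Tag~02V7]{Stacks}. By the first statement and
adjunction, the dual of a coherent sheaf satisfies
$\Fs^{\vee}=j_*(\Fs^{\vee}|_U)$. In particular, a vector bundle on $Y$ is the
direct image of its restriction to $U$.

For any $C$-module $N$, let $N_U$ be the restriction to $U$ of the associated
sheaf on $X$, and put
$$
N^{\sharp}=j_*N_U.
$$
This is a left exact functor to quasi-coherent sheaves on $Y$. It commutes with
filtered colimits, and $C^{\sharp}=\Os_Y$. Recall also that a coherent sheaf has
depth at least $3$ at a closed point $y$ if and only if its local cohomology
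groups $H^0_y$, $H^1_y$ and $H^2_y$ vanish \cite[Theorem~3.8]{Har}.

\begin{lem}\label{lem:extend}
If $N$ is a maximal Cohen-Macaulay $C$-module, then $N^{\sharp}$ is a vector
bundle and $\Rd\Gamma(Y,N^{\sharp})=N$.
\end{lem}

\begin{proof}
Since $U$ is smooth, $N_U$ is locally free by the Auslander-Buchsbaum formula.
Hence $N^{\sharp}=(\pi^*N)^{\vee\vee}$, which is coherent. As $N$ has depth $3$ at
the finitely many points of $X\setminus U$ and $X$ is affine, we have
$H^0(U,N_U)=N$ and $H^1(U,N_U)=0$. For any open set $W$ with
$U\subseteq W\subseteq Y$, the Leray spectral sequence of $U\to W$ embeds
$H^1(W,N^{\sharp})$ in $H^1(U,N_U)$. Therefore
$$
H^0(W,N^{\sharp})=N,\qquad H^1(W,N^{\sharp})=0.
$$
Taking $W=Y$ and using \eqref{eq:small}, we get $\Rd\Gamma(Y,N^{\sharp})=N$.

Now take $W=Y\setminus\{y\}$ for a closed point $y\in E$. In the exact sequence
$$
\cdots\to H^k_y(N^{\sharp})\to H^k(Y,N^{\sharp})\to H^k(W,N^{\sharp})
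\to H^{k+1}_y(N^{\sharp})\to\cdots
$$
the restriction map is bijective for $k=0,1$, and its source is zero for $k=2$.
Thus $H^k_y(N^{\sharp})=0$ for $k\leq2$. The stalk $N^{\sharp}_y$ then has depth
$3$ over the regular local ring $\Os_{Y,y}$, so it is free.
\end{proof}

\subsection{The tilting bundle}\label{sec:tilting}

Let $M$ be a finitely generated $C$-module having $C$ as a direct summand, and
suppose that $A=\End_C(M)$ is maximal Cohen-Macaulay of global dimension at most
$3$. Let $e\in A$ be the projection onto $C$, so that $Ae=M$ and
$eA=\Hom_C(M,C)$.

The summand $M$ of $A$ is maximal Cohen-Macaulay, so by Lemma~\ref{lem:extend}
$$
\Ps=M^{\sharp}
$$
is a vector bundle. It carries a left action of $A$, and $e\Ps=\Os_Y$. Comparing
restrictions to $U$ gives $\Ps^{\vee}=(eA)^{\sharp}$ and
$\Ps^{\vee}\otimes\Ps=A^{\sharp}$. Lemma~\ref{lem:extend}, applied this time to
$A$, shows that the action of $A$ induces an isomorphism
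\begin{equation}\label{eq:end}
A\cong\Rd\Hom_Y(\Ps,\Ps).
\end{equation}
It remains to see that $\Ps$ generates.

\begin{lem}\label{lem:generate}
Let $K$ be a bounded complex of coherent sheaves on $Y$ with
$\Rd\Hom_Y(\Ps,K)=0$. Then $K$ is acyclic.
\end{lem}

\begin{proof}
Let $i\colon V\to Y$ be the inclusion of a nonempty affine open subset, and
consider the left $A$-module $L=\Gamma(V,\Ps)=\Gamma(V\cap U,M_U)$. Write
$V\cap U$ as a finite union of principal open subsets $\{g_k\neq0\}$ of $X$. The
sheaf axiom gives an exact sequence of $A$-modules
$$
0\to L\to\bigoplus_kM_{g_k}\to\bigoplus_{k,l}M_{g_kg_l}\to D\to0,
$$
where $D$ denotes the cokernel. The two middle terms are flat, being sums of
central localizations of the projective module $M=Ae$. Hence
$\Tor^A_2(-,L)=\Tor^A_4(-,D)=0$, and there is an exact sequence
$$
0\to L_1\to L_0\to L\to0
$$
with $L_0$ free and $L_1$ flat.

We have $eL=\Gamma(V,\Os_Y)$. Its extension $(eL)^{\sharp}$ is $i_*\Os_V$, since
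over an open set $W\subseteq Y$ it has sections
$\Gamma(W\cap V\cap U,\Os_Y)=\Gamma(W\cap V,\Os_Y)$. Multiplying the last sequence
by $e$ and applying $(-)^{\sharp}$ therefore yields
\begin{equation}\label{eq:resolution}
0\to(eL_1)^{\sharp}\to(eL_0)^{\sharp}\to i_*\Os_V\to0.
\end{equation}
Only exactness on the right needs proof. Every global section of $i_*\Os_V$ lifts
to $(eL_0)^{\sharp}$, because $eL_0\to eL$ is onto. These sections generate
$i_*\Os_V$: as $Y$ is separated, the map
$\Gamma(W,\Os_Y)\otimes_{\Cx}\Gamma(V,\Os_Y)\to\Gamma(W\cap V,\Os_Y)$ is onto for
every affine open $W$. So \eqref{eq:resolution} is exact.

By Lazard's theorem \cite{Laz}, a flat module is a filtered colimit of free
modules of finite rank. So for $r=0,1$ the sheaf $(eL_r)^{\sharp}$ is a filtered
colimit of finite sums of copies of $(eA)^{\sharp}=\Ps^{\vee}$. By hypothesis
$\Rd\Gamma(Y,K\otimes\Ps^{\vee})=0$, and cohomology on a noetherian scheme
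commutes with filtered colimits. Hence $\Rd\Gamma(Y,K\otimes(eL_r)^{\sharp})=0$.
Since $i$ is affine and flat, $i_*\Os_V$ is a flat sheaf, and
\eqref{eq:resolution} stays exact after tensoring with the terms of $K$. We
conclude that
$$
\Rd\Gamma(V,K|_V)=\Rd\Gamma(Y,K\otimes i_*\Os_V)=0.
$$
As $V$ is affine, $K|_V$ is acyclic, and such subsets $V$ cover $Y$.
\end{proof}

\subsection{Application to ADE fibered threefolds}\label{sec:application}

We can now prove the main theorem. The notation is again that of
Section~\ref{sec2}.

\begin{thm}\label{thm:main}
Let $X$ be the ADE fibered Calabi-Yau threefold associated with $Q$ and $\tau$,
and let $\pi\colon Y\to X$ be any small resolution. Then
$\Ps=(\AQ e_0)^{\sharp}$ is a vector bundle on $Y$ with endomorphism ring $\AQ$,
and the functors $\Phi=\Rd\Hom_Y(\Ps,-)$ and $\Psi=-\otimes^{\Ld}_{\AQ}\Ps$ are
mutually inverse equivalences
$$
\Db(\Coh(Y))\cong\Db(\umod\AQ),
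$$
where $\umod\AQ$ is the category of finitely generated right modules.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:algebra}, the results of Sect.~\ref{sec:tilting} apply to
$A=\AQ$ and $M=Ae_0$. The ring $A$ is noetherian of finite global dimension, so
every object of $\Db(\umod A)$ is represented by a bounded complex of finitely
generated projective modules. Hence $\Psi$ takes values in $\Db(\Coh(Y))$. Its
right adjoint $\Phi$ takes values in $\Db(\umod A)$ because $\pi$ is proper.

By \eqref{eq:end} the unit $\mathrm{id}\to\Phi\Psi$ is an isomorphism on $A$, and
therefore on all such complexes. It follows that $\Phi$ turns the counit
$\Psi\Phi(\Fs)\to\Fs$ into an isomorphism for every $\Fs\in\Db(\Coh(Y))$. The cone
of the counit is thus annihilated by $\Phi$, and it vanishes by
Lemma~\ref{lem:generate}.
\end{proof}

Small resolutions that are not projective occur already in type $A_1$.

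\begin{exam}
Let $Q$ have arrows $a\colon0\to1$ and $b\colon1\to0$, and take
$\tau_1=-\tau_0=u^2-1$. In terms of the cycles $\xi=ba$, $\eta=a^*b^*$ and
$\zeta=bb^*$ at the vertex $0$,
$$
X=\{\xi\eta=\zeta(\zeta+u^2-1)\}\subseteq\Cx^4.
$$
There are two nodes, lying over $u=\pm1$. The rank one module $e_1M$ is generated
by $a$ and $b^*$, and multiplication by $b$ identifies it with the ideal
$J=(\xi,\zeta)$. Blowing up $J$ or $J'=(\xi,\zeta+u^2-1)$ gives small resolutions
$Y_+$ and $Y_-$, and $J^{\sharp}$ has degree $\pm1$ on both exceptional curves of
$Y_{\pm}$.

Glue the part of $Y_+$ where $u\neq-1$ to the part of $Y_-$ where $u\neq1$. The
result is a small resolution $Y$ on whose two exceptional curves $J^{\sharp}$ has
opposite degrees. The ring $C[\xi^{-1}]$ is factorial and the divisor of $\xi$ is
$V(J)+V(J')$, so $J^{\sharp}$ generates the Picard group of $Y$. Hence $Y$ has no
ample line bundle. Theorem~\ref{thm:main} still applies, with
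$\Ps=\Os_Y\oplus J^{\sharp}$.
\end{exam}

We close by relating $\Ps$ to the moduli spaces of Section~\ref{sec1}.

\begin{exam}
Suppose that the image of $\tau$ lies in no root hyperplane, and let $\theta$ be a
generic stability parameter. H.~Cassens and P.~Slodowy \cite[\S7]{CS} show that
$\mu^{-1}(\hfrak)\git_{\theta}\GL(\delta)$ is a simultaneous resolution of the
family in (c). Semi-invariants commute with base change, so
$Y_{\theta}=\Vs\git_{\theta}\GL(\delta)$ is its pullback along $\tau$. Only
finitely many fibers of $X\to\Cx$ are singular, so $Y_{\theta}\to X$ is a small
resolution. This is \cite[Theorem~2.7]{QB}, with the same argument.

Let $\Ts$ be the universal representation on $Y_{\theta}$, normalized so that
$e_0\Ts$ is trivial. The centre $C$ acts on a stable representation by scalars,
which can be read off at the vertex $0$. By (c) it therefore acts on $\Ts$ through
$Y_{\theta}\to X$. So $\Ts|_U$ is a module over the endomorphism algebra of the
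vector bundle $M_U$, and has the form $M_U\otimes\Ls$. Multiplying by $e_0$ gives
$\Ls\cong\Os_U$. The vector bundles $\Ts$ and $\Ps$ thus agree on $U$, and so
$\Ts\cong\Ps$.
\end{exam}

\end{document}
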